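\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{open}{Open problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}

\title[Unconditional bases on arbitrary open sets]{Unconditional bases for $W^{1,p}_0$ and its fractional analogues on arbitrary open sets}
\author{Claude}
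\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $W^{1,p}_0(\Omega)$ has an unconditional basis for every open set $\Omega\subseteq\R^N$ and every $1<p<\infty$. The basis consists of exponentially localized orthonormal wavelets, and the Sobolev norm is equivalent to the classical square function of the coefficients, with constants independent of $\Omega$. The same holds for the Sobolev-Slobodecki\u{\i}, Bessel potential and Triebel-Lizorkin spaces of order $0<s<1$ with zero exterior values. The wavelets are generated by a subdivision scheme which is damped according to the capacity of the complement. The main tool is a Hardy-type inequality with capacitary weights, valid on every open set. An example shows that the basis must in general depend on $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview and goal of the paper}
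Let $\Omega\subseteq\R^N$ be a non-empty open set, $1<p<\infty$ and $0<s\le 1$. We call an exponent $q$ {\it admissible} if
\[
1<q<\infty\quad\mbox{for } s<1,\qquad\qquad q=2\quad\mbox{for } s=1 .
\]
Let $[\,\cdot\,]_{s,p,q}$ be the seminorm of the homogeneous Triebel-Lizorkin space $\dot F^s_{p,q}(\R^N)$. We consider
\[
X^s_{p,q}(\Omega):=\mbox{closure of } C^\infty_0(\Omega)\mbox{ with respect to }\ \|u\|_{L^p(\R^N)}+[u]_{s,p,q}.
\]
Three cases are of particular interest (see \cite{Tr1} for the identifications).
\begin{itemize}
\item If $s=1$, the seminorm is equivalent to $\|\nabla u\|_{L^p}$ and we obtain $W^{1,p}_0(\Omega)$.
\item If $s<1$ and $q=p$, it is equivalent to the Gagliardo-Slobodecki\u{\i} seminorm on $\R^N$. We obtain $\widetilde W^{s,p}_0(\Omega)$, the energy space of the fractional $p$-Laplacian.
\item If $s<1$ and $q=2$, it is equivalent to $\|(-\Delta)^{s/2}u\|_{L^p}$ and we obtain the Bessel potential space with zero exterior values.
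\end{itemize}
We address the {\it basis problem} for these spaces. Do they have an unconditional basis? Can one choose a wavelet basis, for which the norm is read from the size of the coefficients as in $\R^N$?

For regular sets the answers are classical. Schauder bases in Sobolev spaces were obtained by Fu\v{c}\'{\i}k, John and Ne\v{c}as \cite{FJN}, spline bases by Ciesielski and Figiel \cite{CF}, and wavelet bases by many authors, see for instance \cite{DS}.

For a general open set, Jaffard and Meyer \cite{JM} constructed an orthonormal wavelet basis of $L^2(\Omega)$. Triebel \cite[Theorems 2.33, 2.36 and 2.38]{Tr2} constructed smooth wavelets with compact support in $\Omega$, which form an unconditional basis of $L^p(\Omega)$ and of the {\it refined localization spaces}. The norm of the latter controls $u/\dist(\cdot,\partial\Omega)^s$ in $L^p$. They can therefore coincide with $X^s_{p,q}(\Omega)$ only if $\Omega$ supports a Hardy inequality. This leads to the thickness assumptions of \cite[Chapter 3]{Tr2}, see also \cite{CHM}. For the critical exponents on cubes, Scharf \cite{Sch} obtains bases after adding Hardy-type conditions to the definition of the space. Without assumptions on the boundary, Roginskaya and Wojciechowski \cite{RW} proved a weaker property for a related space: the bounded approximation property of $W^{1,1}(\Omega)$, for bounded simply connected planar sets.

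For $p\ne2$, to the best of our knowledge, even the existence of a Schauder basis of $W^{1,p}_0(\Omega)$ for every open set had not been established. Our goal is to answer both questions with no assumption on $\Omega$.

The distance from the boundary cannot be the right quantity, since removing a compact set of zero capacity changes the distance but not the space. We use a discrete capacity instead. Fix an integer $M\ge2$, set $\ell_j=M^{-j}$, and let
\[
\D_j=\big\{z+[0,\ell_j)^N:\ z\in\ell_j\Z^N\big\},\qquad \D=\bigcup_{j\in\Z}\D_j .
\]
We write $\ell(Q)$ for the side of $Q\in\D$, $\widehat Q$ for its parent and $\ch(Q)$ for the set of its $M^N$ children.

\begin{definition}\label{def:alpha}
Let $K=\R^N\setminus\Omega$ and $n\in\Z$. For $Q\in\D_n$, set $\alpha^{(n)}_Q=1$ if $\overline Q\cap K\ne\emptyset$ and $\alpha^{(n)}_Q=0$ otherwise. For larger cubes, set recursively
\begin{equation}\label{recursion}
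\alpha^{(n)}_Q=\frac{t}{1+t},\qquad\mbox{where}\quad t^{p-1}=M^{sp-N}\sum_{R\in\ch(Q)}\big(\alpha^{(n)}_R\big)^{p-1}.
\end{equation}
These numbers are non-increasing in $n$, and we put $\alpha_Q=\lim_{n\to\infty}\alpha^{(n)}_Q$. Given $0<\gamma<1$, the cube $Q$ is {\it negligible} if $\alpha_Q<\gamma$.
\end{definition}

Formula \eqref{recursion} is the known recursion for nonlinear capacities on a tree, see \cite[Section 5.3]{ARSW}. The number $\alpha_Q^{p-1}$ is a discrete model for the normalized relative $(s,p)$-capacity of $\overline Q\setminus\Omega$, but no comparison between the two will be needed. Classifying cubes or balls by the capacity of the complement is the method of Molchanov and Maz'ya, see \cite{Maz,MS,BB}, and \cite{BT} for the fractional case.

\subsection{Main Theorems}
In what follows, $M$ and $\gamma$ depend only on $N,s,p$. They are fixed in Subsection \ref{sec:cap}. Functions on $\Omega$ are extended by zero. For an orthonormal system $(\psi_Q)_{Q\in\Lambda}$ indexed by $\Lambda\subseteq\D$, we set
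\[
S_{s,q}u=\Bigg(\sum_{Q\in\Lambda}\Big(\ell(Q)^{-s}\,|Q|^{-\frac12}\,|\langle u,\psi_Q\rangle|\Big)^q\,1_Q\Bigg)^{\frac1q}.
\]

\begin{theorem}[Unconditional basis]\label{thm:basis}
Let $1<p<\infty$ and $0<s\le1$. For every non-empty open set $\Omega\subseteq\R^N$ there are $\Lambda\subseteq\D$ and an orthonormal basis $(\psi_Q)_{Q\in\Lambda}$ of $L^2(\Omega)$ with the following properties.
\begin{itemize}
\item[(i)] For every $Q\in\Lambda$,
\[
|\psi_Q(x)|\le C\,|Q|^{-\frac12}\exp\Big(-c\,\frac{\dist(x,Q)}{\ell(Q)}\Big).
\]
\item[(ii)] For $1<r<\infty$, it is an unconditional basis of $L^r(\Omega)$, and $\|u\|_{L^r}$ is equivalent to $\|S_{0,2}u\|_{L^r}$.
\item[(iii)] For every admissible $q$, it is an unconditional basis of $X^s_{p,q}(\Omega)$. A function $u\in L^p(\Omega)$ belongs to this space if and only if $S_{s,q}u\in L^p(\R^N)$, and then
\begin{equation}\label{main}
\frac1C\,[u]_{s,p,q}\le\|S_{s,q}u\|_{L^p(\R^N)}\le C\,[u]_{s,p,q}.
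\end{equation}
\end{itemize}
All the constants depend only on $N,s,p$, and on $r$ or $q$ where these appear.
\end{theorem}

The second result replaces the Hardy inequality required by the earlier constructions.

\begin{theorem}[Capacitary Hardy inequality]\label{thm:hardy}
Let $1<p<\infty$, $0<s\le1$ and let $q$ be admissible. For every open set $\Omega\subseteq\R^N$ and every $u\in C^\infty_0(\Omega)$,
\[
\Bigg\|\sum_{Q\in\D}\frac{\alpha_Q}{\ell(Q)^s}\Big(\fint_Q|u|\,dx\Big)1_Q\Bigg\|_{L^p(\R^N)}\le C(N,s,p,q)\,[u]_{s,p,q}.
\]
\end{theorem}

Theorem \ref{thm:basis} also identifies the spaces up to isomorphism.

\begin{corollary}\label{cor:iso}
Let $1<p<\infty$, $0<s<1$ and let $\Omega\subseteq\R^N$ be a non-empty open set. Then $W^{1,p}_0(\Omega)$ and $X^s_{p,2}(\Omega)$ are isomorphic to $L^p(0,1)$, while $\widetilde W^{s,p}_0(\Omega)$ is isomorphic to $\ell^p$. The Banach-Mazur distances are bounded independently of $\Omega$.
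\end{corollary}

\begin{remark}[Sharpness]
The basis does not depend on $q$, but it depends on $p$, and no H\"older estimate is claimed for $\psi_Q$. Both features are unavoidable. Example \ref{ex:sharp} gives a bounded open set on which no uniformly H\"older wavelet basis characterizes $W^{1,N}_0$, and no basis as in Theorem \ref{thm:basis} works both for $p=N$ and for some $p>N$.
\end{remark}

\begin{remark}
By (ii) and (iii), the best constant in $\|u\|_{L^p}\le C\,[u]_{s,p,q}$ is comparable to $\sup_{Q\in\Lambda}\ell(Q)^s$. This is a discrete form of the known bounds in terms of the capacitary inradius \cite{MS,BB,BT}.
\end{remark}

\subsection{Strategy of the proofs}
When $p=2$, one can adapt a multiresolution analysis to an energy by orthogonal projections, as in \cite{Ow}. Our concern is the case $p\ne2$, where we rely on the recursion \eqref{recursion} instead.

\vskip.2cm\noindent
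{\it Comments on the proof of Theorem \ref{thm:hardy}.} The estimate of a single term of the sum is a Poincar\'e inequality of Maz'ya type, see \cite[Chapter 14]{Maz} and, for $s<1$, \cite{BT}. The difficulty is to add all the scales. The capacities of the children of $Q$ add up to more than the capacity of $Q$, with a relative excess of order $\alpha_Q$. We sum these excesses by telescoping, in the manner of the Bellman function method \cite{NTV}. To reach the $\ell^1$ sum in the statement, we replace each negligible cube by a large subset on which the capacities decay geometrically. The device of passing to large subsets comes from \cite{FJ}.

\vskip.2cm\noindent
{\it Comments on the proof of Theorem \ref{thm:basis}.}
\begin{itemize}
\item We refine a hat function indefinitely. At each step, its values at the vertices of a cube $Q$ are damped by the factor $(1-\alpha_Q/\gamma)_+$. The limits satisfy the Dirichlet condition and span nested spaces.
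\item For small $\gamma$, the damping beats the excess of capacity. The telescoping argument can then be reversed, which gives the first inequality in \eqref{main}.
\item Theorem \ref{thm:hardy} shows that the damping does not spoil the approximation properties of the hat functions. This gives the second inequality in \eqref{main}.
\item We pass from the nested spaces to wavelets by standard means: a stable completion \cite{CDP}, followed by an orthonormalization as in \cite{JM,AH}.
\end{itemize}

\begin{open}
Our construction is limited to $s\le1$. Does Theorem \ref{thm:basis} hold for $W^{m,p}_0(\Omega)$, with $m\ge2$ and $p\ne2$?
\end{open}

\subsection{Plan of the paper}
Section \ref{sec:prel} collects the tools and the properties of the numbers $\alpha_Q$. Theorem \ref{thm:hardy} is proved in Section \ref{sec:hardy}. The damped hat functions are studied in Section \ref{sec:hat}. In Section \ref{sec:proof} we construct the wavelets and prove Theorem \ref{thm:basis} and Corollary \ref{cor:iso}. Appendix \ref{sec:app} contains the example.

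\section{Preliminaries}\label{sec:prel}

\subsection{Notation and functional spaces}
Functions are real-valued. We write $\|\cdot\|_r$ for the norm of $L^r(\R^N)$, $p'=p/(p-1)$ and $[u]=[u]_{s,p,q}$. The constants in $\lesssim$ depend only on $N$ and on the exponents involved, never on $\Omega$.

The mean of $f$ over $Q$ is $f_Q$, the cube of $\D_j$ containing $x$ is $Q_j(x)$, and $\E_jf(x)=f_{Q_j(x)}$. For a family of numbers $(b_Q)_{Q\in\D}$ we write $b_j(x)=b_{Q_j(x)}$.

Let $\Delta_i$ be the Fourier multiplier with symbol $\chi(\ell_i\xi)$, where $\chi$ is smooth, radial, supported in $\{1/M\le|\xi|\le M\}$ and such that $\sum_i\chi(\ell_i\xi)^2=1$ for $\xi\ne0$. Up to equivalence,
\[
[u]=\big\|(\ell_i^{-s}\Delta_iu)_{i\in\Z}\big\|_{L^p(\ell^q)}.
\]
The space $F^s_{p,q}(\R^N)$, normed by $\|u\|_p+[u]$, is reflexive, and mollifications converge in it \cite{Tr1}.

Let $\mathcal S_j$ be the space of continuous functions which are affine in each variable on every cube of $\D_j$. Then $\mathcal S_j\subseteq\mathcal S_{j+1}$. For a {\it node} $z\in\ell_j\Z^N$, the corresponding hat function is
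\[
h_{j,z}(x)=\prod_{k=1}^N\Big(1-\frac{|x_k-z_k|}{\ell_j}\Big)_+ ,
\]
and $\D_j(z)$ is the set of the $2^N$ cubes of $\D_j$ having $z$ as a vertex. For $f_j\in\mathcal S_j$ we set $f_j^*(x)=\sup_{Q_j(x)}|f_j|$. This is the maximum of $|f_j|$ over the vertices of $Q_j(x)$.

We will use three standard facts.
\begin{itemize}
\item The Hardy-Littlewood maximal operator $\MM$ is bounded on $L^r(\ell^t)$ for $1<r,t<\infty$. This is the Fefferman-Stein inequality \cite{FS}.
\item For $1\le t<\infty$ and $g_j\ge0$, duality and Doob's inequality give
\begin{equation}\label{doob}
\Big\|\sum_j\E_jg_j\Big\|_t\le t\,\Big\|\sum_jg_j\Big\|_t .
\end{equation}
In particular, if $b_Q\ge0$ and $E_Q\subseteq Q$ with $|E_Q|\ge|Q|/2$, then
\begin{equation}\label{subsets}
\Big\|\sum_Qb_Q1_Q\Big\|_t\le2t\,\Big\|\sum_Qb_Q1_{E_Q}\Big\|_t .
\end{equation}
\item Let $\Gamma$ be a symmetric matrix indexed by a subset of $\Z^N$, with spectrum in $[a,b]\subseteq(0,\infty)$ and $|\Gamma_{yz}|\le Ce^{-c|y-z|}$. Then the entries of $\Gamma^{-1}$ and $\Gamma^{-1/2}$ decay exponentially, with constants depending only on $N,a,b,c,C$, see \cite{Ja,AH}. Indeed, both matrices are power series in $I-\Gamma/b$ with bounded coefficients, and the entries of $(I-\Gamma/b)^n$ are bounded both by $(1-a/b)^n$ and by $C_1^ne^{-c|y-z|/2}$. We call this {\it Jaffard's lemma}.
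\end{itemize}

\subsection{Two auxiliary lemmas}
The following estimates do not involve $\Omega$. They are of a well-known type, see \cite{Do,FJ}, and we include the short proofs.

\begin{lemma}\label{lm:osc}
For $u\in C^\infty_0(\R^N)$, set
\[
u^\sharp(x)=\sup_{x\in Q\in\D}\ell(Q)^{-s}\fint_Q|u-u_Q|,\qquad o_j(x)=\inf_{P\ {\rm affine}}\fint_{3Q_j(x)}|u-P| .
\]
Then $\|u^\sharp\|_p+\|(\ell_j^{-s}o_j)_j\|_{L^p(\ell^q)}\lesssim[u]$.
\end{lemma}

\begin{proof}
We have $u=\sum_i\Delta_i^2u$ and $|\nabla^k\Delta_i^2u|\lesssim\ell_i^{-k}\MM\Delta_iu$ for $k=0,1,2$. Put $g_i=\ell_i^{-s}\MM\MM\Delta_iu$, so that $\|(g_i)\|_{L^p(\ell^q)}\lesssim[u]$. The second order Poincar\'e inequality in $L^1$ gives
\[
\ell_j^{-s}o_j\lesssim\sum_i(\ell_i/\ell_j)^s\min\big\{1,(\ell_j/\ell_i)^2\big\}\,g_i ,
\]
and Young's inequality for sequences proves the bound for $o_j$. If $s<1$, the same argument with the first order Poincar\'e inequality gives $u^\sharp\lesssim\sup_ig_i$. If $s=1$, we have $u^\sharp\lesssim\MM|\nabla u|$.
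\end{proof}

\begin{lemma}\label{lm:splines}
For a finite family of compactly supported functions $f_j\in\mathcal S_j$,
\[
\Big[\sum_jf_j\Big]\lesssim\big\|(\ell_j^{-s}f_j^*)_j\big\|_{L^p(\ell^q)}.
\]
\end{lemma}

\begin{proof}
The left-hand side is at most $\sum_{m\in\Z}\|(\ell_{j+m}^{-s}\Delta_{j+m}f_j)_j\|_{L^p(\ell^q)}$. Since $|\nabla f_j|\lesssim f_j^*/\ell_j$,
\begin{equation}\label{pointwise}
|\Delta_{j+m}f_j|\lesssim\min\{1,M^{-m}\}\,\MM f_j^* .
\end{equation}
With the Fefferman-Stein inequality, this settles the case $s<1$, as well as the terms $m\le0$ for $s=1$.

Let $s=1$, $q=2$ and $m>0$. Define
\[
I_jg=\sum_zg_{z+[0,\ell_j)^N}\,h_{j,z},\qquad T_m\big((g_j)_j\big)=\big(M^m\Delta_{j+m}I_jg_j\big)_j .
\]
By \eqref{pointwise}, the operators $T_m$ are uniformly bounded on $L^r(\ell^2)$ for each $1<r<\infty$. For $f=I_jg$, the gradient is piecewise polynomial, hence $\|\nabla f(\cdot+y)-\nabla f\|_2\lesssim(|y|/\ell_j)^{1/2}\|\nabla f\|_2$. It follows that
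\[
M^m\|\Delta_{j+m}f\|_2\lesssim\ell_j\|\Delta_{j+m}\nabla f\|_2\lesssim M^{-\frac m2}\|g\|_2 .
\]
By interpolation, the norm of $T_m$ on $L^p(\ell^2)$ decays geometrically in $m$. To conclude, observe that $f_j=I_jg_j$ for a step function with $|g_j|\le f_j^*$.
\end{proof}

\subsection{Basic properties of the discrete capacity}\label{sec:cap}
We first fix the parameters. Let
\[
\vartheta=\min\{1,p-1\},\qquad\delta=\frac1{2\cdot3^N(N+1)},\qquad\eta=24^{-N}\delta^{N+1}.
\]
We take $M$ so large that
\begin{equation}\label{choiceM}
2M^{-\frac s2}\le\frac13,\qquad\sum_{m\ge1}\big(2M^{-sp}\big)^{\frac{m\vartheta}{p-1}}\le\eta,
\end{equation}
and then $0<\gamma\le1/2$ so small that
\begin{equation}\label{choicegamma}
(1-t)^{1-p}\le1+pt\le2\quad\mbox{for }0\le t\le\gamma,\qquad(p+1)\,\gamma\le M^{-N-sp'} .
\end{equation}
We set
\[
\cp(Q)=\ell(Q)^{N-sp}\alpha_Q^{p-1},\qquad\beta_Q=\min\{1,\alpha_Q/\gamma\}.
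\]
Thus $Q$ is negligible if and only if $\beta_Q<1$. The numbers $\alpha_Q$ satisfy \eqref{recursion}, in which $t\le M^{sp'}$. Therefore
\begin{equation}\label{excess}
\sum_{R\in\ch(Q)}\cp(R)=(1-\alpha_Q)^{1-p}\cp(Q),\qquad1-\alpha_Q\ge\frac1{1+M^{sp'}} .
\end{equation}

\begin{lemma}\label{lm:elementary}
If $\overline Q\cap K=\emptyset$, then $\alpha_Q=0$. If $\overline Q\subseteq K$, then $Q$ is not negligible. If $K_m=\{x:\dist(x,K)\le1/m\}$, then $\alpha_Q(K_m)\to\alpha_Q(K)$ as $m\to\infty$, for every $Q$.
\end{lemma}

\begin{proof}
The first claim is clear. If $\overline Q\subseteq K$, the recursion iterates the increasing map $\alpha\mapsto M^{sp'}\alpha/(1+M^{sp'}\alpha)$, starting from $1$. This map fixes $1-M^{-sp'}$, so $\alpha_Q\ge1-M^{-sp'}\ge\gamma$. Finally, for fixed $n$ and large $m$ we have $\alpha_Q(K)\le\alpha_Q(K_m)\le\alpha_Q^{(n)}(K_m)=\alpha^{(n)}_Q(K)$, because $K$ is closed and only finitely many closed cubes are involved.
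\end{proof}

The total damping below the scale $\ell_j$ will be measured by
\begin{equation}\label{w}
w_j=1-\prod_{i>j}(1-\beta_i)=\sum_{i>j}\beta_i\prod_{j<k<i}(1-\beta_k).
\end{equation}
For $Q\in\D_j$ we set $\varepsilon_Q=\fint_Qw_j$ if $Q$ is negligible, and $\varepsilon_Q=1$ otherwise.

\begin{lemma}\label{lm:decay}
Let $Q\in\D_j$ be negligible and $\nu=s/(2p-2)$. Then $\varepsilon_Q\le\eta\,\beta_Q^\vartheta$, and the set
\[
E_Q=\big\{x\in Q:\ \alpha_{j+m}(x)\le M^{-(s+\nu)m}\alpha_Q\ \mbox{ for all }m\ge1\big\}
\]
satisfies $|E_Q|\ge|Q|/2$.
\end{lemma}

\begin{proof}
Let $A_m$ be the set of $x\in Q$ such that $Q_i(x)$ is negligible for $j\le i<j+m$. By \eqref{excess} and \eqref{choicegamma}, the mean of $\alpha^{p-1}$ over the children of a negligible cube $R$ is at most $2M^{-sp}\alpha_R^{p-1}$. By induction,
\begin{equation}\label{mean}
\fint_Q1_{A_m}\,\alpha_{j+m}^{p-1}\le(2M^{-sp})^m\,\alpha_Q^{p-1}.
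\end{equation}
On $Q$ we have $w_j\le\sum_{m\ge1}1_{A_m}(\alpha_{j+m}/\gamma)^\vartheta$. Since $\vartheta\le p-1$, the first claim follows from Jensen's inequality, \eqref{mean} and \eqref{choiceM}.

If $\alpha_Q=0$, then $E_Q=Q$. Otherwise, consider the points at which the condition defining $E_Q$ fails for the first time at step $m$. They belong to $A_m$. As $(s+\nu)(p-1)=sp-s/2$, Chebyshev's inequality and \eqref{mean} bound their measure by $(2M^{-s/2})^m|Q|\le3^{-m}|Q|$. It remains to sum over $m$.
\end{proof}

The next lemma allows us to change the exponent of summation over the scales.

\begin{lemma}\label{lm:sum}
Let $\mathcal F$ be a finite family of negligible cubes. Let the numbers $U_Q\ge0$ and the function $G\ge0$ satisfy
\[
U_R\le U_Q+\ell(Q)^sG(x),\qquad\mbox{whenever }R,Q\in\mathcal F\mbox{ and }x\in R\subseteq Q .
\]
Set $\zeta_Q=\alpha_QU_Q/\ell(Q)^s$. Then, for $0<t\le p$,
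\[
\Big\|\sum_{Q\in\mathcal F}\zeta_Q^t1_Q\Big\|_{p/t}^{1/t}\lesssim\Big(\sum_{Q\in\mathcal F}|Q|\,\zeta_Q^p\Big)^{\frac1p}+\|G\|_p .
\]
\end{lemma}

\begin{proof}
By \eqref{subsets} we may replace $1_Q$ by $1_{E_Q}$. Given $x$, let $Q$ be the largest cube of $\mathcal F$ with $x\in E_Q$, if there is one. If $R\in\mathcal F$ contains $x$ and lies $m$ generations below $Q$, then
\[
\zeta_R\le M^{-\nu m}\frac{\alpha_Q}{\ell(Q)^s}\big(U_Q+\ell(Q)^sG(x)\big)\le M^{-\nu m}\big(\zeta_Q+G(x)\big).
\]
Hence $(\sum_R\zeta_R^t1_{E_R})^{1/t}\lesssim\sup_R\zeta_R1_R+G$, and we take $L^p$ norms.
\end{proof}

\section{Hardy-type inequalities}\label{sec:hardy}

In this section $u\in C^\infty_0(\Omega)$, $f=|u|$ and $\zeta_Q=\alpha_Qf_Q/\ell(Q)^s$. We take $G=Cu^\sharp$, with $C$ so large that
\begin{equation}\label{G}
|f_R-f_Q|\le\ell(Q)^sG(x),\qquad\mbox{whenever }x\in R\subseteq Q .
\end{equation}
This is possible by telescoping along the cubes between $R$ and $Q$. By Lemma \ref{lm:osc}, $\|G\|_p\lesssim[u]$.

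\begin{proof}[Proof of Theorem \ref{thm:hardy}]
By monotone convergence, it is enough to consider the cubes of $\bigcup_{j\ge j_0}\D_j$ and to obtain a bound independent of $j_0$. Only finitely many of these cubes have $\zeta_Q\ne0$, since $u$ has compact support in $\Omega$. Set
\[
Z=\Big(\sum_Q|Q|\,\zeta_Q^p\Big)^{\frac1p}<\infty,\qquad H=Z+\|G\|_p .
\]

\vskip.2cm\noindent
{\it Step 1.} We claim that
\begin{equation}\label{step1}
\Big\|\sum_Q\zeta_Q1_Q\Big\|_p\lesssim H .
\end{equation}
For the negligible cubes, this is Lemma \ref{lm:sum} with $U_Q=f_Q$ and $t=1$.

For the others, let $\mathcal T$ be the family of negligible cubes in $\bigcup_{i>j_0}\D_i$ whose parent is not negligible, and put
\[
Y_i=\sum_{T\in\mathcal T\cap\D_i}\ell_i^{-s}f_T\,1_T .
\]
Every point of $\Omega$ lies in arbitrarily small negligible cubes. Thus, if $Q\in\D_j$ is not negligible, $Q\cap\Omega$ is covered by the cubes of $\mathcal T$ contained in $Q$. This gives
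\[
\zeta_Q\le\ell_j^{-s}f_Q\le\sum_{m\ge1}M^{-sm}\fint_QY_{j+m}.
\]
By \eqref{doob} and \eqref{subsets}, the contribution of these cubes to \eqref{step1} is at most a constant times
\[
\Big\|\sum_iY_i\Big\|_p\lesssim\Big\|\sum_{T\in\mathcal T}\ell(T)^{-s}f_T\,1_{E_T}\Big\|_p .
\]
If $x\in E_T$, all the subcubes of $T$ containing $x$ are negligible. Hence the sets $E_T$, $T\in\mathcal T$, are pairwise disjoint. Moreover $\ell(T)^{-s}f_T\lesssim\zeta_{\widehat T}$, because $\alpha_{\widehat T}\ge\gamma$. The last norm is therefore $\lesssim\|\sup_Q\zeta_Q1_Q\|_p\le Z$, which proves \eqref{step1}.

\vskip.2cm\noindent
{\it Step 2.} We show that $Z\lesssim\|G\|_p$. Set
\[
B_j=\sum_{Q\in\D_j}\cp(Q)f_Q^p,\qquad d_Q=\ell(Q)^{-s}\max_{R\in\ch(Q)}(f_Q-f_R).
\]
By \eqref{G} and since $f\ge0$,
\begin{equation}\label{d}
0\le d_Q\le\min\big\{G(x),\ \ell(Q)^{-s}f_Q\big\},\qquad\mbox{for }x\in Q .
\end{equation}
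Convexity gives $f_R^p\ge f_Q^p-p\,f_Q^{p-1}\ell(Q)^sd_Q$ for $R\in\ch(Q)$. From \eqref{excess},
\[
\big(1+(p-1)\alpha_Q\big)\cp(Q)\le\sum_{R\in\ch(Q)}\cp(R)\lesssim\cp(Q).
\]
Consequently
\[
B_{j+1}-B_j\ge\sum_{Q\in\D_j}|Q|\Big((p-1)\,\zeta_Q^p-C\,\zeta_Q^{p-1}d_Q\Big).
\]
Since $B_{j_0}\ge0$ and $B_j=0$ for large $j$, summation yields
\[
Z^p\lesssim\sum_Q|Q|\,\zeta_Q^{p-1}d_Q .
\]
By \eqref{d} and Lemma \ref{lm:sum} with $t=p-1$, the negligible cubes contribute at most
\[
\int G\sum_{Q\ {\rm negligible}}\zeta_Q^{p-1}1_Q\lesssim\|G\|_p\,H^{p-1}.
\]
On a cube which is not negligible, \eqref{d} gives $d_Q\lesssim G^\vartheta\zeta_Q^{1-\vartheta}$. As $p-\vartheta\ge1$, by \eqref{step1} these cubes contribute at most a constant times
\[
\int G^\vartheta\Big(\sum_Q\zeta_Q1_Q\Big)^{p-\vartheta}\lesssim\|G\|_p^\vartheta\,H^{p-\vartheta}.
\]
Altogether $Z^p\lesssim\|G\|_p^\vartheta\,(Z+\|G\|_p)^{p-\vartheta}$, hence $Z\lesssim\|G\|_p$. Inserting this in \eqref{step1} concludes the proof.
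\end{proof}

We will apply the inequality with $\varepsilon_Q$ in place of $\alpha_Q$.

\begin{proposition}\label{prop:eps}
For every $u\in C^\infty_0(\Omega)$,
\[
\Big\|\sum_{Q\in\D}\ell(Q)^{-s}\,\varepsilon_Q\,|u|_Q\,1_Q\Big\|_p\lesssim[u].
\]
\end{proposition}

\begin{proof}
If $Q$ is not negligible, then $\varepsilon_Q\le\alpha_Q/\gamma$ and Theorem \ref{thm:hardy} applies. Let $Q\in\D_j$ be negligible. By \eqref{w} and \eqref{G}, on $Q$ we have
\[
f_Q\,w_j\le\sum_{i>j}\beta_i\,\E_if+\ell_j^s\,G\,w_j .
\]
Fix $1<t<p$. We average over $Q$ and use H\"older's inequality, $w_j\le1$ and Lemma \ref{lm:decay}:
\[
\ell_j^{-s}\varepsilon_Qf_Q\le\frac1\gamma\sum_{m\ge1}M^{-sm}\fint_Q\zeta_{j+m}+\Big(\fint_QG^t\Big)^{\frac1t}\beta_Q^{\vartheta/t'}.
\]
The sum of the first terms is controlled by \eqref{doob} and Theorem \ref{thm:hardy}. For the second terms we use \eqref{subsets}. For fixed $x$, the numbers $\beta_Q\le1$ decay geometrically along the negligible cubes with $x\in E_Q$. Hence
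\[
\sum_{Q\ {\rm negligible}}\Big(\fint_QG^t\Big)^{\frac1t}\beta_Q^{\vartheta/t'}\,1_{E_Q}\lesssim\big(\MM(G^t)\big)^{\frac1t},
\]
and the $L^p$ norm of the right-hand side is $\lesssim\|G\|_p$.
\end{proof}

\section{Damped hat functions}\label{sec:hat}

\subsection{An estimate on the tree}
We start with the counterpart of Theorem \ref{thm:hardy}. This is where the last condition in \eqref{choicegamma} is used.

\begin{proposition}\label{prop:tree}
Let $a_Q\ge0$ vanish outside a finite family of negligible cubes. Define $U_Q=0$ for all sufficiently large cubes and
\[
U_Q=(1-\beta_Q)\,U_{\widehat Q}+a_Q .
\]
Then, with $A=\sup_Q\ell(Q)^{-s}a_Q1_Q$,
\[
\Big\|\sum_{Q\in\D}\ell(Q)^{-s}\,\beta_Q\,U_{\widehat Q}\,1_Q\Big\|_p\lesssim\|A\|_p .
\]
\end{proposition}

\begin{proof}
Notice that $U_Q=0$ unless $Q$ is negligible. Set $\zeta_Q=\alpha_QU_Q/\ell(Q)^s$. By \eqref{excess} we have $\beta_Q\lesssim\alpha_{\widehat Q}$, so it suffices to bound $\|\sum_Q\zeta_Q1_Q\|_p$.

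Let $Q$ be negligible and let $R^*$ be a child for which $\alpha_{R^*}$ is largest. By \eqref{excess}, $\cp(R^*)\ge M^{-N}\cp(Q)$, that is, $\alpha_{R^*}\ge M^{-sp'}\alpha_Q$. From \eqref{choicegamma},
\[
\beta_{R^*}\cp(R^*)\ge\frac{M^{-N-sp'}}{\gamma}\,\alpha_Q\cp(Q)\ge(p+1)\,\alpha_Q\cp(Q).
\]
On the other hand, $\sum_{R\in\ch(Q)}\cp(R)\le(1+p\,\alpha_Q)\cp(Q)$. Subtracting, we get
\begin{equation}\label{dissipation}
\sum_{R\in\ch(Q)}(1-\beta_R)\cp(R)\le(1-\alpha_Q)\cp(Q).
\end{equation}
Now let $B_j=\sum_{Q\in\D_j}\cp(Q)U_Q^p$. By convexity, $U_R^p\le(1-\beta_R)U_{\widehat R}^p+p\,U_R^{p-1}a_R$. Together with \eqref{dissipation}, this gives
\[
B_{j+1}\le B_j-\int\zeta_j^p+p\int A\,\zeta_{j+1}^{p-1}.
\]
We sum over $j<J$ and use $B_J\ge\int\zeta_J^p$, to obtain
\[
Z_J^p:=\sum_{j\le J}\int\zeta_j^p\le p\int A\sum_{j\le J}\zeta_j^{p-1}.
\]
Only finitely many cubes contribute to these sums. Moreover, for $x\in R\subseteq Q$,
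\[
U_R\le U_Q+\ell(Q)^sA(x)\sum_{m\ge1}M^{-sm}\le U_Q+\ell(Q)^sA(x).
\]
Lemma \ref{lm:sum} with $t=p-1$ yields $Z_J^p\lesssim\|A\|_p(Z_J+\|A\|_p)^{p-1}$, so $Z_J\lesssim\|A\|_p$. We apply Lemma \ref{lm:sum} again with $t=1$ and let $J\to\infty$.
\end{proof}

\subsection{The subdivision scheme}
For $z\in\ell_j\Z^N$, set $\beta_{j,z}=\max_{Q\in\D_j(z)}\beta_Q$. The node is {\it free} if $\beta_{j,z}<1$, and $F_j$ denotes the set of free nodes of level $j$. Define
\[
\mathcal R_jf=\sum_{z\in\ell_j\Z^N}(1-\beta_{j,z})\,f(z)\,h_{j,z},\qquad\mbox{for }f\in\mathcal S_{j-1}.
\]
Looking at the vertices, we see that
\begin{equation}\label{sup}
\sup_Q|\mathcal R_jf|\le(1-\beta_Q)\sup_{\widehat Q}|f|,\qquad\mbox{for }Q\in\D_j .
\end{equation}
If $f\ge0$, then $0\le\mathcal R_jf\le f$. We can thus define the {\it damped hat functions} as the decreasing limits
\[
\varphi_{j,z}=\lim_{i\to\infty}\mathcal R_i\cdots\mathcal R_{j+1}h_{j,z},\qquad\mbox{for }z\in F_j .
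\]
For $z\notin F_j$ we put $\varphi_{j,z}=0$. By construction, $0\le\varphi_{j,z}\le h_{j,z}$ and
\begin{equation}\label{refine}
\varphi_{j,z}=\sum_{y\in F_{j+1}}(1-\beta_{j+1,y})\,h_{j,z}(y)\,\varphi_{j+1,y},\qquad\mbox{for }z\in F_j .
\end{equation}
If the support of $h_{j,z}$ is contained in $\Omega$, then $z$ is free and $\varphi_{j,z}=h_{j,z}$.

\begin{lemma}\label{lm:loss}
For every $z\in\ell_j\Z^N$,
\[
\int(h_{j,z}-\varphi_{j,z})\le2^N\ell_j^N\sum_{Q\in\D_j(z)}\varepsilon_Q .
\]
\end{lemma}

\begin{proof}
If $z$ is not free, the left-hand side is $\ell_j^N$ and one of the $\varepsilon_Q$ equals $1$. Let $z$ be free, $u_j=h_{j,z}$ and $u_i=\mathcal R_iu_{i-1}$ for $i>j$. Then
\[
\int(u_{i-1}-u_i)=\ell_i^N\sum_y\beta_{i,y}\,u_{i-1}(y).
\]
For each node $y$ with $u_{i-1}(y)\ne0$, choose $R\in\D_i(y)$ with $\beta_R=\beta_{i,y}$. This cube lies in a cube of $\D_j(z)$. By \eqref{sup}, $u_{i-1}(y)\le\prod_{j<k<i}(1-\beta_k)$ on $R$. Each $R$ is chosen at most $2^N$ times. Summing over $i>j$ and using \eqref{w}, we get the claim.
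\end{proof}

\begin{proposition}[Synthesis]\label{prop:synthesis}
Let $u=\sum_j\sum_{z\in F_j}a_{j,z}\varphi_{j,z}$ be a finite sum, and set $A_j=\sum_{z\in F_j}a_{j,z}h_{j,z}$. Then $u\in X^s_{p,q}(\Omega)$ and
\[
[u]\lesssim\mathcal A:=\big\|(\ell_j^{-s}A_j^*)_j\big\|_{L^p(\ell^q)}.
\]
\end{proposition}

\begin{proof}
Define $u_j=\mathcal R_ju_{j-1}+A_j$, starting from zero at a sufficiently coarse level. Then $u_j\to u$ in $L^p$, by dominated convergence. Moreover,
\[
u_i=\sum_{j\le i}(A_j-L_j),\qquad\mbox{where}\quad L_j=\sum_z\beta_{j,z}\,u_{j-1}(z)\,h_{j,z}.
\]
For $Q\in\D_j$, let $a_Q=\sup_Q|A_j|$. This vanishes if $Q$ is not negligible, since no vertex of $Q$ is then free. Let $U_Q$ be as in Proposition \ref{prop:tree}. By \eqref{sup} and induction, $\sup_Q|u_j|\le U_Q$. Hence
\[
|L_j(z)|\le\max_{Q\in\D_j(z)}\beta_QU_{\widehat Q},\qquad\mbox{so that}\qquad L_j^*\lesssim\MM\Big(\sum_{Q\in\D_j}\beta_QU_{\widehat Q}1_Q\Big).
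\]
The Fefferman-Stein inequality and Proposition \ref{prop:tree} give $\|(\ell_j^{-s}L_j^*)_j\|_{L^p(\ell^q)}\lesssim\mathcal A$. By Lemma \ref{lm:splines} and Fatou's lemma,
\begin{equation}\label{uniform}
[u]\lesssim\mathcal A,\qquad\mbox{and also}\qquad\|u-u_i\|_p\le\sum_{j>i}\|L_j\|_p\lesssim\ell_i^s\,\mathcal A,
\end{equation}
as soon as $A_j=0$ for all $j>i$.

It remains to check the Dirichlet condition. We repeat the construction with $K_m$ in place of $K$ and with the same coefficients, and call the resulting functions $u^{(m)}$ and $u_i^{(m)}$. By Lemma \ref{lm:elementary}, the finitely many nodes involved are still free for large $m$, and $u_i^{(m)}\to u_i$ in $L^p$ for each $i$. Since \eqref{uniform} holds uniformly in $m$, the sequence $u^{(m)}$ converges to $u$ in $L^p$ and is bounded in $F^s_{p,q}(\R^N)$. It thus converges weakly in this space.

By Lemma \ref{lm:elementary} and \eqref{sup}, $u^{(m)}$ vanishes in the interior of $K_m$. It therefore has compact support in $\Omega$, and belongs to $X^s_{p,q}(\Omega)$ by mollification. A closed subspace is weakly closed, so $u\in X^s_{p,q}(\Omega)$.
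\end{proof}

In particular, each $\varphi_{j,z}$ vanishes almost everywhere outside $\Omega$.

\section{Proof of the basis theorem}\label{sec:proof}

\subsection{Construction of the wavelets}\label{sec:construction}
Let $V_j$ be the closed span in $L^2(\Omega)$ of $\{\varphi_{j,z}:z\in F_j\}$, and let $\Pi_j$ be the orthogonal projection of $L^2(\R^N)$ onto $V_j$. By \eqref{refine}, $V_j\subseteq V_{j+1}$.

\begin{proof}[Proof of Theorem \ref{thm:basis} {\rm (i)}]
{\it Step 1: stability.} The normalized Gram matrix of the one-dimensional hat functions has symbol $(2+\cos\xi)/3$. Hence
\[
3^{-N}\ell_j^N\sum_zc_z^2\le\Big\|\sum_zc_zh_{j,z}\Big\|_2^2\le\ell_j^N\sum_zc_z^2 .
\]
At most $2^N$ hat functions of level $j$ are non-zero at any point, and $0\le h_{j,z}-\varphi_{j,z}\le1$. By Lemmas \ref{lm:loss} and \ref{lm:decay},
\[
\Big\|\sum_{z\in F_j}c_z(h_{j,z}-\varphi_{j,z})\Big\|_2^2\le8^N\eta\,\ell_j^N\sum_zc_z^2\le\frac{3^{-N}}4\,\ell_j^N\sum_zc_z^2 .
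\]
Thus $(\ell_j^{-N/2}\varphi_{j,z})_{z\in F_j}$ is a Riesz basis of $V_j$ with uniform bounds. Its Gram matrix is banded. By Jaffard's lemma, the dual basis is exponentially localized and the kernel of $\Pi_j$ satisfies
\begin{equation}\label{kernel}
|\Pi_j(x,y)|\lesssim\ell_j^{-N}e^{-c|x-y|/\ell_j}.
\end{equation}
Let $u\in C^\infty_0(\Omega)$. Then $\|\Pi_ju\|_2\lesssim\ell_j^{-N/2}\|u\|_1\to0$ as $j\to-\infty$. For large $j$, the interpolant $\sum_zu(z)h_{j,z}$ belongs to $V_j$, and it converges to $u$. Therefore
\[
L^2(\Omega)=\bigoplus_{j\in\Z}W_j,\qquad\mbox{where}\quad W_j=V_{j+1}\ominus V_j .
\]

\vskip.2cm\noindent
{\it Step 2: completion.} Let $z\in F_j$. There are at least $(\delta M)^N$ nodes $y$ of level $j+1$ with $|y-z|_\infty\le\delta\ell_j$. Since $\beta_{j+1}\le w_j$, Lemma \ref{lm:decay} shows that the sum of $\beta_{j+1,y}$ over these nodes is at most
\[
2^N\sum_{Q\in\D_j(z)}\ \sum_{R\in\ch(Q)}\beta_R\le4^NM^N\eta .
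\]
Hence one of them, which we call $\iota(z)$, satisfies $\beta_{j+1,\iota(z)}\le\delta$. The map $\iota:F_j\to F_{j+1}$ is injective, as $\delta<1/2$. Consider the matrix
\[
P_{z,z'}=(1-\beta_{j+1,\iota(z)})\,h_{j,z'}(\iota(z)),\qquad z,z'\in F_j .
\]
The entries of $P-I$ have modulus at most $(N+1)\delta$, and each row or column has at most $3^N$ non-zero entries. So $\|P-I\|\le1/2$ on $\ell^2(F_j)$.

Let $F'_{j+1}=F_{j+1}\setminus\iota(F_j)$. Consider the map which sends $(d,c)$ to the coefficients of
\[
\sum_{z\in F_j}d_z\,\varphi_{j,z}+\sum_{y\in F'_{j+1}}c_y\,\varphi_{j+1,y}
\]
in the basis $(\varphi_{j+1,y})_{y\in F_{j+1}}$. By \eqref{refine}, it is bounded on $\ell^2$ and block triangular, with diagonal blocks $P$ and $I$. It is thus an isomorphism, with uniform bounds. It follows that
\[
\ell_{j+1}^{-N/2}\,(I-\Pi_j)\,\varphi_{j+1,y},\qquad y\in F'_{j+1},
\]
is a Riesz basis of $W_j$, with uniform bounds.

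\vskip.2cm\noindent
{\it Step 3: orthonormalization.} By Step 1 and \eqref{refine}, these functions have exponentially decaying coefficients in the basis of $V_{j+1}$. We orthonormalize them by the inverse square root of their Gram matrix. By Jaffard's lemma, this preserves the decay. We label the function corresponding to $y$ by the cube $y+[0,\ell_{j+1})^N$, and call $\Lambda$ the set of all the labels.

We obtain an orthonormal basis $(\psi_Q)_{Q\in\Lambda}$ of $L^2(\Omega)$. For $Q\in\Lambda\cap\D_j$ we have $\psi_Q\in W_{j-1}$ and
\begin{equation}\label{psi}
\psi_Q=\sum_{z\in F_j}m_{Q,z}\,\varphi_{j,z},\qquad|m_{Q,z}|\lesssim|Q|^{-\frac12}e^{-c\dist(z,Q)/\ell_j}.
\end{equation}
This implies (i).
\end{proof}

\subsection{Lebesgue spaces}
We use the following case of a theorem of Duong and McIntosh \cite[Theorem 1]{DM}. Let $T$ be an integral operator bounded on $L^2(\R^N)$, and let $(\mathcal P_t)_{t>0}$ be operators whose kernels are bounded by $Ct^{-N}e^{-c|x-y|/t}$. Assume that $T(I-\mathcal P_t)$ has a kernel $k_t$ with
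\[
\int_{|x-y|\ge t}|k_t(x,y)|\,dx\le C,\qquad\mbox{for all }y\in\R^N,\ t>0 .
\]
Then $T$ is bounded on $L^r$ for $1<r\le2$, with norm controlled by $N,r,c,C$ and its norm on $L^2$.

\begin{proof}[Proof of Theorem \ref{thm:basis} {\rm (ii)}]
Let $Tu=\sum_Q\sigma_Q\langle u,\psi_Q\rangle\psi_Q$ be a finite sum with $|\sigma_Q|\le1$. We take $\mathcal P_t=\Pi_j$ for $\ell_j\le t<\ell_{j-1}$, which is allowed by \eqref{kernel}. Only the cubes with $\ell(Q)<\ell_j$ appear in $T(I-\Pi_j)$. By (i),
\[
|k_t(x,y)|\lesssim\sum_{i>j}\ell_i^{-N}e^{-c|x-y|/\ell_i},
\]
so the integral condition holds. As $T$ is symmetric, these operators are uniformly bounded on $L^r$ for each $1<r<\infty$.

For $u\in C^\infty_0(\Omega)$, the partial sums of the expansion converge in $L^2$ and are bounded in all these spaces. They thus converge in $L^r$, and $(\psi_Q)$ is an unconditional basis of $L^r(\Omega)$. By Khintchine's inequality, $\|u\|_r$ is equivalent to $\|(\sum_Q|\langle u,\psi_Q\rangle\psi_Q|^2)^{1/2}\|_r$. Finally, (i) and $\|\psi_Q\|_2=1$ give
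\[
|\psi_Q|\lesssim|Q|^{-\frac12}\MM1_Q,\qquad|Q|^{-\frac12}1_Q\lesssim\MM\psi_Q .
\]
The Fefferman-Stein inequality concludes the proof.
\end{proof}

\subsection{Sobolev spaces}

\begin{proof}[Proof of Theorem \ref{thm:basis} {\rm (iii)}]
{\it Step 1: bound on the coefficients.} Let $u\in C^\infty_0(\Omega)$ and $j\in\Z$. For each node $z$ of level $j$, choose $Q(z)\in\D_j(z)$ for which $\varepsilon_{Q(z)}$ is largest. As in the interpolation of Scott and Zhang \cite{SZ}, we compute the nodal value from this cube only. Namely, let $\lambda_z$ be the value at $z$ of the $L^2(Q(z))$-projection of $u$ onto the affine functions.

We have $|\lambda_z|\lesssim|u|_{Q(z)}$, and the map $u\mapsto\sum_z\lambda_zh_{j,z}$ reproduces affine functions. Hence
\[
\E_j\Big|u-\sum_z\lambda_zh_{j,z}\Big|\lesssim o_j .
\]
By Lemma \ref{lm:loss} and the choice of $Q(z)$,
\[
|\lambda_z|\int(h_{j,z}-\varphi_{j,z})\lesssim\ell_j^N\,\varepsilon_{Q(z)}\,|u|_{Q(z)} .
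\]
Therefore $v_j=\sum_z\lambda_z\varphi_{j,z}\in V_j$ satisfies
\[
\E_j|u-v_j|\lesssim o_j+\MM\big(\varepsilon_j\,\E_j|u|\big).
\]
If $Q\in\Lambda\cap\D_{j+1}$, then $\psi_Q$ is orthogonal to $v_j$. By (i),
\[
|Q|^{-\frac12}\,|\langle u,\psi_Q\rangle|=|Q|^{-\frac12}\,|\langle u-v_j,\psi_Q\rangle|\lesssim\MM\big(\E_j|u-v_j|\big)\qquad\mbox{on }Q .
\]
The Fefferman-Stein inequality, Lemma \ref{lm:osc} and Proposition \ref{prop:eps} now give
\[
\|S_{s,q}u\|_p\lesssim\big\|(\ell_j^{-s}o_j)_j\big\|_{L^p(\ell^q)}+\Big\|\sum_j\ell_j^{-s}\varepsilon_j\,\E_j|u|\Big\|_p\lesssim[u].
\]
By density and Fatou's lemma, this holds for all $u\in X^s_{p,q}(\Omega)$.

\vskip.2cm\noindent
{\it Step 2: bound on the seminorm.} Let $u=\sum_Qc_Q\psi_Q$ be a finite sum. By \eqref{psi}, we can write $u=\sum_{j,z}a_{j,z}\varphi_{j,z}$, with finitely many levels $j$ and coefficients which decay exponentially in $z$. In the notation of Proposition \ref{prop:synthesis},
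\[
A_j^*\lesssim\MM\Big(\sum_{Q\in\Lambda\cap\D_j}|Q|^{-\frac12}|c_Q|\,1_Q\Big).
\]
By that proposition, the norms of the $\varphi_{j,z}$ are bounded for fixed $j$, so the series converges absolutely in $X^s_{p,q}(\Omega)$. Applying the proposition to its partial sums, we get $u\in X^s_{p,q}(\Omega)$ and $[u]\lesssim\|S_{s,q}u\|_p$.

\vskip.2cm\noindent
{\it Step 3: conclusion.} Let $u\in L^p(\Omega)$ with $S_{s,q}u\in L^p$. By (ii), its expansion converges to $u$ in $L^p$, in any order. By Step 2 and dominated convergence, the partial sums form a Cauchy sequence in $X^s_{p,q}(\Omega)$. Thus $u$ belongs to this space, its expansion converges there unconditionally, and $[u]\lesssim\|S_{s,q}u\|_p$. By Step 1, this applies to every $u\in X^s_{p,q}(\Omega)$. The coefficients are unique, since the $\psi_Q$ are orthonormal and belong to $L^{p'}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iso}]
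Let $q=2$ and $0<s\le1$. By (ii) and (iii), the diagonal operator
\[
u\mapsto\sum_{Q\in\Lambda}\big(1+\ell(Q)^{-2s}\big)^{\frac12}\langle u,\psi_Q\rangle\,\psi_Q
\]
is an isomorphism of $X^s_{p,2}(\Omega)$ onto $L^p(\Omega)$, and the latter is isometric to $L^p(0,1)$.

Let $q=p$ and $s<1$. The function $\Pi_0u$ is the part of the expansion with $\ell(Q)\ge1$. On this part we have $S_{s,p}\lesssim S_{0,2}$ pointwise, while on the remaining part $S_{0,2}\lesssim S_{s,p}$. Hence the norm of $u$ is equivalent to
\[
\|\Pi_0u\|_p+\Big(\sum_{\ell(Q)<1}\ell(Q)^{-sp}\,|Q|^{1-\frac p2}\,|\langle u,\psi_Q\rangle|^p\Big)^{\frac1p}.
\]
The range of $\Pi_0$ in $L^p$ is isomorphic to $\ell^p(F_0)$, because both $(\varphi_{0,z})$ and its dual basis are exponentially localized. So $\widetilde W^{s,p}_0(\Omega)$ is isomorphic to $\ell^p$. All the constants are independent of $\Omega$.
\end{proof}

\appendix

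\section{Dependence on the exponent}\label{sec:app}

\begin{example}\label{ex:sharp}
Let $N\ge2$, $x_k=2^{-k}{\bf e}_1$, $\rho_k=2^{-k}k^{-3}$ and
\[
\Omega=B_1(0)\setminus\Big(\{0\}\cup\bigcup_{k\ge4}\overline{B_{\rho_k}(x_k)}\Big).
\]
We claim that no orthonormal basis $(\psi_Q)_{Q\in\Lambda}$ of $L^2(\Omega)$ satisfies at the same time the decay estimate (i), the bound
\begin{equation}\label{ex1}
\|S_{1,2}u\|_N\le C\,\|u\|_{W^{1,N}},\qquad\mbox{for }u\in W^{1,N}_0(\Omega),
\end{equation}
and, for some $a>0$, the H\"older estimate
\begin{equation}\label{ex2}
|\psi_Q(x)-\psi_Q(y)|\le C\,|Q|^{-\frac12}\Big(\frac{|x-y|}{\ell(Q)}\Big)^a,\qquad\mbox{for }x,y\in\R^N .
\end{equation}
If $s=1$ and $p>N$, then \eqref{main} applied to $\psi_Q$ implies \eqref{ex2}, by Morrey's inequality. The claim therefore shows that no basis satisfies Theorem \ref{thm:basis} both for $p=N$ and for some $p>N$.

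Suppose that such a basis exists. The implicit constants below may depend on it, but not on $k$. Set $r_k=k\rho_k$ and
\[
u_k(x)=\Big(1-\frac{\big|\log(|x-x_k|/r_k)\big|}{\log k}\Big)_+ .
\]
This function is supported in $\{\rho_k\le|x-x_k|\le2^{-k}/k\}$ and belongs to $W^{1,N}_0(\Omega)$. Its norm $n_k=\|u_k\|_{W^{1,N}}$ tends to $0$, while its mean over $B_{r_k}(x_k)$ tends to $1$.

Let $b_Q=|Q|^{-1/2}|\langle u_k,\psi_Q\rangle|$. By \eqref{ex1}, $\sum_{Q\in\Lambda\cap\D_j}b_Q^N\lesssim n_k^N$ for every $j$. By (i), the part of the expansion of $u_k$ at level $j$ has $L^N$ norm $\lesssim\ell_j\,n_k$. Hence the levels with $\ell_j<r_k$ contribute $\lesssim n_k$ to the mean of $u_k$ over $B_{r_k}(x_k)$.

For the other levels, note that $\psi_Q(x_k)=0$. The geometric mean of (i) and \eqref{ex2} gives
\[
|\psi_Q(x)|\lesssim|Q|^{-\frac12}\Big(\frac{r_k}{\ell(Q)}\Big)^{\frac a2}\exp\Big(-\frac c2\,\frac{\dist(x,Q)}{\ell(Q)}\Big),\qquad\mbox{for }x\in B_{r_k}(x_k).
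\]
Since $b_Q\lesssim n_k$, the levels with $\ell_j\ge r_k$ also contribute $\lesssim n_k$. The mean of $u_k$ over $B_{r_k}(x_k)$ then tends to $0$, a contradiction.
\end{example}

\begin{thebibliography}{99}

\bibitem{ARSW} N. Arcozzi, R. Rochberg, E. Sawyer, B. D. Wick, Potential theory on trees, graphs and Ahlfors-regular metric spaces, Potential Anal. {\bf 41} (2014), 317--366.

\bibitem{AH} P. Auscher, T. Hyt\"onen, Orthonormal bases of regular wavelets in spaces of homogeneous type, Appl. Comput. Harmon. Anal. {\bf 34} (2013), 266--296.

\bibitem{BB} F. Bozzola, L. Brasco, Capacitary inradius and Poincar\'e-Sobolev inequalities, ESAIM Control Optim. Calc. Var. {\bf 31} (2025), Paper No. 26.

\bibitem{BT} F. Bozzola, M. Talluri, Maz'ya-type bounds for sharp constants in fractional Poincar\'e-Sobolev inequalities, arXiv preprint (2025).

\bibitem{CHM} A. M. Caetano, D. P. Hewett, A. Moiola, Density results for Sobolev, Besov and Triebel-Lizorkin spaces on rough sets, J. Funct. Anal. {\bf 281} (2021), 109019.

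\bibitem{CDP} J. M. Carnicer, W. Dahmen, J. M. Pe\~na, Local decomposition of refinable spaces and wavelets, Appl. Comput. Harmon. Anal. {\bf 3} (1996), 127--153.

\bibitem{CF} Z. Ciesielski, T. Figiel, Spline bases in classical function spaces on compact $C^\infty$ manifolds, I and II, Studia Math. {\bf 76} (1983), 1--58 and 95--136.

\bibitem{DS} W. Dahmen, R. Schneider, Wavelets on manifolds I: construction and domain decomposition, SIAM J. Math. Anal. {\bf 31} (1999), 184--230.

\bibitem{Do} J. R. Dorronsoro, A characterization of potential spaces, Proc. Amer. Math. Soc. {\bf 95} (1985), 21--31.

\bibitem{DM} X. T. Duong, A. McIntosh, Singular integral operators with non-smooth kernels on irregular domains, Rev. Mat. Iberoamericana {\bf 15} (1999), 233--265.

\bibitem{FS} C. Fefferman, E. M. Stein, Some maximal inequalities, Amer. J. Math. {\bf 93} (1971), 107--115.

\bibitem{FJ} M. Frazier, B. Jawerth, A discrete transform and decompositions of distribution spaces, J. Funct. Anal. {\bf 93} (1990), 34--170.

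\bibitem{FJN} S. Fu\v{c}\'{\i}k, O. John, J. Ne\v{c}as, On the existence of Schauder bases in Sobolev spaces, Comment. Math. Univ. Carolinae {\bf 13} (1972), 163--175.

\bibitem{Ja} S. Jaffard, Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 7} (1990), 461--476.

\bibitem{JM} S. Jaffard, Y. Meyer, Bases d'ondelettes dans des ouverts de $\R^n$, J. Math. Pures Appl. {\bf 68} (1989), 95--108.

\bibitem{Maz} V. Maz'ya, {\it Sobolev spaces with applications to elliptic partial differential equations}, second edition, Springer, Heidelberg, 2011.

\bibitem{MS} V. Maz'ya, M. Shubin, Can one see the fundamental frequency of a drum?, Lett. Math. Phys. {\bf 74} (2005), 135--151.

\bibitem{NTV} F. Nazarov, S. Treil, A. Volberg, The Bellman functions and two-weight inequalities for Haar multipliers, J. Amer. Math. Soc. {\bf 12} (1999), 909--928.

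\bibitem{Ow} H. Owhadi, Multigrid with rough coefficients and multiresolution operator decomposition from hierarchical information games, SIAM Rev. {\bf 59} (2017), 99--149.

\bibitem{RW} M. Roginskaya, M. Wojciechowski, Bounded approximation property for Sobolev spaces on simply-connected planar domain, arXiv:1401.7131.

\bibitem{Sch} B. Scharf, {\it Wavelets in function spaces on cellular domains}, Ph.D. Thesis, Jena (2013), arXiv:1302.3751.

\bibitem{SZ} L. R. Scott, S. Zhang, Finite element interpolation of nonsmooth functions satisfying boundary conditions, Math. Comp. {\bf 54} (1990), 483--493.

\bibitem{Tr1} H. Triebel, {\it Theory of function spaces}, Birkh\"auser, Basel, 1983.

\bibitem{Tr2} H. Triebel, {\it Function spaces and wavelets on domains}, EMS Tracts in Mathematics, {\bf 7}, European Mathematical Society, Z\"urich, 2008.

\end{thebibliography}

\end{document}
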